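\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Pairwise Fault-Tolerant Reachability:\\ Tight Space Bounds and Sparser Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a directed graph with $n$ vertices and $p$ designated vertex pairs. We ask how much of $G$ must be kept to know which pairs remain connected after any $k$ edges fail, where $k$ is a constant. One single-source preserver per pair gives $O(np)$ edges, whereas the best known lower bound was $\Omega(n\sqrt p)$ for every $k\ge2$. Put $B_x=\min\{np,\ n^{2x/(x+1)}p^{1/(x+1)}\}$. We prove the following.
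\begin{enumerate}
\item For every even $k\ge 2$ and all $p$, the optimal size of a data structure for this problem is $B_{k/2}$, up to a factor $n^{o(1)}$. For $k\ge4$ both the upper and the lower bound are new.
\item A subgraph with $O(B_{(k+1)/2}\log n)$ edges always suffices. The previous bound was $\widetilde O(B_k)$, so the exponent improves for every $k\ge2$.
\item Subgraphs may need $B_{\lfloor k/2\rfloor}/n^{o(1)}$ edges. Hence the bound $O(np)$ is almost optimal for up to $n^{1-1/\lfloor k/2\rfloor}$ pairs, both for reachability and for bounded flows. For $p\le (n/10)^{1/6}$ it is optimal up to a constant already with two failures.
\end{enumerate}
\end{abstract}

\section{Introduction}

We study how far a directed graph can be compressed if reachability between given pairs of vertices must be recoverable after edge failures. The compressed object may be a subgraph or an arbitrary data structure.

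\begin{definition}
Let $G=(V,E)$ be a directed graph and let $\PP\subseteq V\times V$. A subgraph $H$ is a \emph{$k$-preserver} for $\PP$ if, for all $(s,t)\in\PP$ and all $F\subseteq E$ with $|F|\le k$,
\[
 s\text{ reaches }t\text{ in }H\setminus F\iff s\text{ reaches }t\text{ in }G\setminus F .
\]
A \emph{$k$-oracle} for $\PP$ is a data structure that, given such a triple $(s,t,F)$ and no access to $G$, decides whether $s$ reaches $t$ in $G\setminus F$.
\end{definition}

Throughout, $n=|V|$, $p=|\PP|$, and $k$ is a constant on which hidden factors may depend.

When all pairs share a source, the answer is known. Baswana, Choudhary and Roditty~\cite{BCR} showed that $2^kn$ edges suffice. Bansal, Choudhary, Dhanoa and Wardhan~\cite{BCDW} showed that $\lambda2^kn$ edges preserve all flow values up to $\lambda$. Both bounds are tight. Applying either result once per pair gives $O(np)$ edges for arbitrary pairs.

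Chakraborty and Choudhary~\cite{CC} and Chakraborty, Chatterjee and Choudhary~\cite{CCC} asked how much of this cost the pairs can share. For two failures, the optimal oracle size is $\widetilde\Theta(n\sqrt p)$~\cite{CCC}. For preservers with $k\ge2$, and for oracles with $k\ge3$, the best bounds known to us are also from~\cite{CCC}. The lower bound is $\Omega(B_1)=\Omega(n\sqrt p)$ and the upper bound is $\widetilde O(B_k)$, where
\[
 B_x=B_x(n,p)=\min\Big\{np,\ n^{\frac{2x}{x+1}}\,p^{\frac1{x+1}}\Big\}.
\]
The upper bound tends to the trivial one as $k$ grows, and the exponents in the lower bound do not move. This leaves the following question.

\medskip
\noindent\emph{Do $p$ pairs admit a structure of size about $n\sqrt p$ for every constant number of failures? If not, how does the optimal exponent depend on $k$?}
\medskip

The answer to the first part is no, and for oracles the index $x$ grows by one with every \emph{two} failures. Our first result halves the index in the upper bound.

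\begin{theorem}\label{thm:oracle}
For every $k\ge1$, every directed graph and set of pairs have a $k$-oracle of $O(B_{\lceil k/2\rceil}\log^2n)$ bits. It can be built in expected polynomial time, and it answers a query in time linear in its size.
\end{theorem}

Our second result raises the lower bound to meet it.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $n\ge k$ and $1\le p\le n^2$. On acyclic graphs with $n$ vertices and at most $p$ pairs, $k$-preservers need $B_{\lfloor k/2\rfloor}/2^{O(\sqrt{\log n})}$ edges in the worst case. Moreover, $k$-oracles need that many bits, whatever their query time.
\end{theorem}

Thus, for every even $k\ge2$ and the entire range of $p$, the optimal oracle size is
\[
 \min\Big\{np,\ n^{\frac{2k}{k+2}}\,p^{\frac2{k+2}}\Big\}\cdot n^{\pm o(1)} .
\]
For subgraphs we come within one half of the same index.

\begin{theorem}\label{thm:preserver}
For every $k\ge1$, a $k$-preserver with $O(B_{(k+1)/2}\log n)$ edges can be computed in polynomial time.
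\end{theorem}

For $k=2$ this improves the bound $O(n^{4/3}p^{1/3})$ of~\cite{CCC} to $\widetilde O(n^{6/5}p^{2/5})$. Note that $B_x=np$ exactly when $p\le n^{1-1/x}$. So Theorems~\ref{thm:lower} and~\ref{thm:preserver} show that polynomial savings over $np$ begin at $p=n^{1-2/k\pm O(1/k^2)}$. Finally, for few pairs, two failures already rule out any savings in a subgraph.

\begin{theorem}\label{thm:two}
If $n\ge10p^6$, there is an acyclic graph with $n$ vertices and $p$ pairs whose $2$-preservers all have at least $np/20$ edges.
\end{theorem}

With the $2$-oracle of~\cite{CCC}, this separates preservers from oracles by a polynomial factor. The table gives the range for the exponent of $n$ when $p=n$.

\begin{center}
\begin{tabular}{c|ccc}
failures & preservers, previously & preservers, this paper & oracles\\ \hline
$2$ & $[3/2,\ 5/3]$ & $[3/2,\ 8/5]$ & $3/2$ \ (from \cite{CCC})\\
$4$ & $[3/2,\ 9/5]$ & $[5/3,\ 12/7]$ & $5/3$\\
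$6$ & $[3/2,\ 13/7]$ & $[7/4,\ 16/9]$ & $7/4$\\
even $k$ & $[\frac32,\ 2-\frac1{k+1}]$ & $[2-\frac2{k+2},\ 2-\frac2{k+3}]$ & $2-\frac2{k+2}$
\end{tabular}
\end{center}

For large $p$ we do not determine the exact exponent for preservers, or for oracles with odd $k$. We also do not know whether the space in Theorem~\ref{thm:oracle} is compatible with polylogarithmic query time for $k\ge3$.

\subsection{Existing Works}

Without failures, Abboud and Bodwin~\cite{AB} gave preservers with $O(n+(np)^{2/3})$ edges. Bodwin, Hoppenworth and Trabelsi~\cite{BHT} improved this by studying path systems without short bypasses, but the optimal size is unknown even in that case. Lemma~\ref{lem:paths} below is a fault-tolerant form of the bound of~\cite{AB}, and its proof adapts their kind of bypass counting. For one failure, $O(n+\min\{p\sqrt n,n\sqrt p\})$ edges suffice~\cite{CC}. A recent account of the pairwise problem appears in~\cite{Cha}.

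Van den Brand and Saranurak~\cite{BS} handle all pairs in $\widetilde O(n^2)$ space with fast queries. Hoppenworth, Saranurak and Wang~\cite{HSW} preserve all strongly connected components with $O(n\log n)$ edges, which is optimal for $k\ge2$~\cite{LF}.

Our upper bounds start, as in~\cite{CCC}, from single-source preservers rooted at a hitting set. The new ingredient is Lemma~\ref{lem:isolation}, which controls the remaining failure sets. It is a two-sided counterpart of the anti-isolation lemma~\cite{PW,HSW}. Its proof uses the flow augmentation of Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW}, which was applied earlier to single-pair oracles~\cite{ACPPS} and, in a rooted form, to strong connectivity oracles~\cite{ASW}.

Selecting one rung of a ladder with two failures is the idea behind the lower bounds of~\cite{CC,CCC}. For Theorem~\ref{thm:lower} we nest such ladders, much as Parter~\cite{Par} nests paths for fault-tolerant BFS structures. We then let different pairs share them through a butterfly network and a product of Ruzsa--Szemer\'edi graphs~\cite{RS}. Theorem~\ref{thm:two} uses a layered graph in the style of Hesse~\cite{Hes}; the point there is that a single pair can test all paths of one direction.

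\section{Preliminaries}

Input graphs have no loops or parallel edges, and paths are simple. We use the following notation.
\begin{itemize}
\item $G[U]$: the subgraph induced by $U\subseteq V$.
\item $P[a,b]$: the part of the path $P$ from $a$ to $b$.
\item $V_F$: for a fixed pair $(s,t)$, the set of vertices that are reachable from $s$ and reach $t$ in $G\setminus F$. We call it the \emph{corridor} of $F$. It is nonempty exactly when $s$ reaches $t$ in $G\setminus F$.
\item Given an integer $\ell\ge1$, a set $F$ of at most $k$ edges is \emph{thin} for $(s,t)$ if $1\le|V_F|\le\ell$, and \emph{thick} if $|V_F|>\ell$.
\end{itemize}

We rely on four known results.

\begin{theorem}[\cite{BCR}]\label{thm:ftrs}
For every directed graph and vertex $z$, one can compute in polynomial time a $k$-preserver for $\{z\}\times V$ in which every in-degree is at most $2^k$.
\end{theorem}

We call it an \emph{out-preserver} of $z$. Reversing the edges gives an \emph{in-preserver} of $z$, with out-degrees at most $2^k$. The theorem extends to parallel edges by subdividing them.

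\begin{theorem}[\cite{HSW}]\label{thm:scc}
Every directed graph $G$ has a subgraph $H$ with $O(k4^kn\log n)$ edges such that $G\setminus F$ and $H\setminus F$ have the same strongly connected components whenever $|F|\le k$.
\end{theorem}

\begin{theorem}[Flow augmentation \cite{KKPW}]\label{thm:augment}
For every directed graph $G$ with unit capacities, vertices $s,t$ and integer $K$, there is a distribution over sets $\mathcal A\subseteq V\times V$ of new edges of infinite capacity with the following property. Every inclusion-minimal $(s,t)$-cut of at most $K$ edges in $G$ is a minimum $(s,t)$-cut of $G+\mathcal A$ with probability at least $2^{-O(K^4\log K)}$.
\end{theorem}

\begin{theorem}[\cite{Beh}]\label{thm:behrend}
For every $m\ge1$ there is a set $A$ of at least $m/2^{O(\sqrt{\log m})}$ integers in $[0,m/2)$ in which $a+a''=2a'$ implies $a=a'=a''$.
\end{theorem}

\section{An Isolation Lemma for Thin Corridors}

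Fix a pair $(s,t)$. We bound the number of thin corridors that can each own a vertex. Branching on one failed edge at a time gives $O(\ell^k)$. The next lemma says that each factor $\ell$ costs two failures.

\begin{lemma}[Isolation Lemma]\label{lem:isolation}
For every $k\ge0$ there is an integer $C_k$ with the following property. Let $F_1,\dots,F_N$ be sets of at most $k$ edges with $|V_{F_i}|\le\ell$. Suppose that each $V_{F_i}$ contains a vertex $v_i$ that lies in no $V_{F_j}$ with $j\ne i$. Then $N\le C_k\,\ell^{\lfloor k/2\rfloor}$.
\end{lemma}

The proof fills this section. At the price of one factor $\ell$ we eliminate both a failure that blocks paths from $s$ and a failure that blocks paths to $t$. The main issue is that a single failure might play both roles.

\subsection{Arranging the Failures on Tracks}

Let $G^*$ consist of two disjoint copies $G^1,G^2$ of $G$ and the edges $e_i=(v_i^1,v_i^2)$, where superscripts denote copies. Let $P_i$ be the copy in $G^1$ of a path from $s$ to $v_i$ in $G\setminus F_i$. Let $Q_i$ be the copy in $G^2$ of a path from $v_i$ to $t$ in $G\setminus F_i$. Both paths stay in the corridor, so each has fewer than $\ell$ edges.

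An $s^1$-$t^2$ path uses exactly one edge $e_j$. If it avoids both copies of $F_i$, then $v_j\in V_{F_i}$, so $j=i$. Hence $F_i^1\cup F_i^2\cup\{e_i\}$ is an $(s^1,t^2)$-cut. Let $Z_i$ be a minimal cut inside it. The paths $P_i$ and $Q_i$ show that $e_i\in Z_i$.

By Theorem~\ref{thm:augment} with $K=2k+1$, there are a set $\mathcal A$ and a set $I_0$ of $\Omega(N)$ indices such that $Z_i$ is a minimum cut of $G^*+\mathcal A$ for all $i\in I_0$. Let $\nu\le2k+1$ be the minimum cut value. Fix $\nu$ paths that form a maximum flow, and call them \emph{tracks}.

Call a vertex set \emph{tight} if it is the source side of a minimum cut of $G^*+\mathcal A$. We use three standard facts.
\begin{itemize}
\item Each track $\alpha$ meets a tight set $S$ in a prefix. We write $\alpha(S)$ for the edge on which it leaves $S$. Every edge leaving $S$ has this form.
\item Unions and intersections of tight sets are tight.
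\item If the edges of $\alpha$ are compared by their order on $\alpha$, then $\alpha(S\cup S')=\max\{\alpha(S),\alpha(S')\}$ and $\alpha(S\cap S')=\min\{\alpha(S),\alpha(S')\}$.
\end{itemize}

For $i\in I_0$ let $S_i$ be the set reachable from $s^1$ in $(G^*+\mathcal A)\setminus Z_i$. It is tight, and the edges leaving it are those of $Z_i$. It contains all vertices of $P_i$ and none of $Q_i$.

Call a track $\alpha$ \emph{left} if $\alpha(S_i)$ lies in $G^1$, and \emph{right} if $\alpha(S_i)$ lies in $G^2$. The one remaining track contains $e_i$. Put a left and a right track in the same \emph{class} if their two edges are copies of the same edge of $F_i$. Every other left or right track forms a class by itself, so there are at most $k$ classes. Only a constant number of such patterns exist. After shrinking $I_0$ by a constant factor, we may assume that the pattern is the same for all $i\in I_0$.

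Number the indices of $I_0$ in the order in which the edges $e_i$ appear on their common track. Then, for $i,j\in I_0$,
\begin{equation}\label{eq:order}
 v_j^1\notin S_i\ \text{ if } j>i,\qquad\qquad v_j^2\in S_i\ \text{ if } j<i.
\end{equation}

\subsection{Eliminating Two Classes at a Time}

\begin{definition}
A \emph{configuration} consists of a set $I\subseteq I_0$, a set $\LL$ of left tracks, a set $\RR$ of right tracks, and tight sets $X_i,Y_i$ for $i\in I$, such that the following hold for all $i,j\in I$ and all tracks $\alpha$.
\begin{enumerate}
\item[(C1)] $X_i$ contains all vertices of $P_i$, and $v_j^1\notin X_i$ if $j>i$.
\item[(C2)] $Y_i$ contains no vertex of $Q_i$, and $v_j^2\in Y_i$ if $j<i$.
\item[(C3)] If $\alpha\in\LL$, then $\alpha(X_i)=\alpha(S_i)$. Otherwise $\alpha(X_i)$ is not on $P_j$.
\item[(C4)] If $\alpha\in\RR$, then $\alpha(Y_i)=\alpha(S_i)$. Otherwise $\alpha(Y_i)$ is not on $Q_j$.
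\end{enumerate}
Its \emph{size} is $|I|$, and its \emph{rank} is the number of classes that meet $\LL\cup\RR$.
\end{definition}

Take $I=I_0$, all left tracks, all right tracks, and $X_i=Y_i=S_i$. By~\eqref{eq:order}, this is a configuration of size $\Omega(N)$ and rank at most $k$. The next lemma removes tracks from a configuration.

\begin{lemma}\label{lem:freeze}
In a configuration, let $\emptyset\ne J\subseteq I$, and let $a,a',b,b'\in I$ satisfy $a,a'\le\min J$ and $b,b'\ge\max J$. Put $X=X_a\cup X_{a'}$ and $Y=Y_b\cap Y_{b'}$. Then there is a configuration of size at least $|J|/4^\nu$, with track sets $\LL'\subseteq\LL$ and $\RR'\subseteq\RR$, such that
\begin{itemize}
\item $\LL'$ omits every track $\alpha$ with $\alpha(X_i)\le\alpha(X)$ for all $i\in J$, and
\item $\RR'$ omits every track $\alpha$ with $\alpha(Y_i)\ge\alpha(Y)$ for all $i\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
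Choose $J'\subseteq J$ of size at least $|J|/4^\nu$ on which the sets
\[
 D=\{\alpha:\alpha(X_i)\le\alpha(X)\}\qquad\text{and}\qquad D'=\{\alpha:\alpha(Y_i)\ge\alpha(Y)\}
\]
do not depend on $i$. For $i\in J'$ use the tight sets $X_i\cup X$ and $Y_i\cap Y$. Put $\LL'=\LL\setminus D$ and $\RR'=\RR\setminus D'$.

If $j>i$ are in $J'$, then $j>a,a'$, so $v_j^1\notin X$. This gives (C1), and (C2) is symmetric. A track outside $D$ leaves $X_i\cup X$ where it leaves $X_i$, so (C3) persists for it. A track $\alpha\in D$ leaves all the sets $X_j\cup X$ with $j\in J'$ on the same edge $\alpha(X)$. Since $P_j$ stays inside $X_j\cup X$, this edge is not on $P_j$. This gives (C3), and (C4) is symmetric.
\end{proof}

\begin{lemma}\label{lem:rank}
A configuration of rank at most $\rho\le k$ has size $O(\ell^{\lfloor\rho/2\rfloor})$.
\end{lemma}

\begin{proof}
Assume $|I|\ge3$, and let $a=\min I$ and $b=\max I$. Consider any other $i\in I$. The path $P_b$ starts in $X_i$ and, by (C1), ends outside it. So it contains $\alpha(X_i)$ for some track $\alpha$, and $\alpha\in\LL$ by (C3). Likewise $Q_a$ contains $\beta(Y_i)$ for some $\beta\in\RR$. In particular, the rank is positive. Choose a set $J$ of at least $(|I|-2)/\nu^2$ such indices $i$ with the same $\alpha$ and $\beta$.

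Suppose that the class of $\alpha$ contains a track $\bar\alpha\in\RR$. For $i\in J$, the edges $\alpha(S_i)$ and $\bar\alpha(S_i)$ are the two copies of one edge $f$. The first copy lies on $P_b$, so the tail of $f$ belongs to $V_{F_b}$. The tail of the second copy therefore reaches $t^2$ without using $Z_b$, and so it lies outside $S_b$. Together with (C4), this shows that
\begin{equation}\label{eq:twin1}
 \bar\alpha(Y_i)>\bar\alpha(Y_b)\qquad\text{for all }i\in J.
\end{equation}
Similarly, suppose that the class of $\beta$ contains a track $\bar\beta\in\LL$. Since $\beta(S_i)$ lies on $Q_a$, the head of $\bar\beta(S_i)$ is reachable from $s^1$ without using $Z_a$. It lies in $S_a$, so
\begin{equation}\label{eq:twin2}
 \bar\beta(X_i)<\bar\beta(X_a)\qquad\text{for all }i\in J.
\end{equation}

\noindent\emph{Case 1: $\alpha$ and $\beta$ are in the same class.}
Then $\bar\alpha=\beta$ and $\bar\beta=\alpha$. Apply Lemma~\ref{lem:freeze} to $J$ with $a'=a$ and $b'=b$. By~\eqref{eq:twin1} and~\eqref{eq:twin2}, both tracks are removed. The rank drops by at least one, and the size drops by a constant factor.

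\medskip
\noindent\emph{Case 2: $\alpha$ and $\beta$ are in different classes.}
For $i\in J$, let $a'(i)$ be the first index $j\in J$ that maximizes $\alpha(X_j)$ subject to $j\le i$. The function $a'$ is nondecreasing. Its distinct values give distinct edges of $P_b$, so it takes at most $\ell$ values. Let $b'(i)$ be the last index $j\in J$ that minimizes $\beta(Y_j)$ subject to $j\ge i$. This function is also nondecreasing, and the path $Q_a$ shows that it takes at most $\ell$ values.

Since both functions are monotone, the pair $(a'(i),b'(i))$ takes at most $2\ell$ values. Some value $(a',b')$ is thus attained on a set $J'\subseteq J$ of size at least $|J|/(2\ell)$. Apply Lemma~\ref{lem:freeze} to $J'$ with $a,a',b,b'$. The tracks $\alpha$ and $\beta$ are removed by the choice of $a'$ and $b'$. The tracks $\bar\alpha$ and $\bar\beta$, if present, are removed by~\eqref{eq:twin1} and~\eqref{eq:twin2}. The rank drops by at least two, and the size drops by a factor $O(\ell)$.

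\medskip
Let $g(\rho)$ be the largest size of a configuration of rank at most $\rho$, with $g(\rho)=0$ for $\rho<0$. We have shown that $g(\rho)\le2+O(\max\{g(\rho-1),\ \ell\,g(\rho-2)\})$. The claim follows by induction.
\end{proof}

Applying Lemma~\ref{lem:rank} to the initial configuration proves Lemma~\ref{lem:isolation}.

\section{Upper Bounds for Oracles and Preservers}

One out-preserver per pair gives the bound $O(np)$ in Theorems~\ref{thm:oracle} and~\ref{thm:preserver}. So we only need to attain the second term in the definition of $B_x$.

Fix $\ell\le n$. Over all pairs there are $n^{O(1)}$ corridors of thick sets, each with more than $\ell$ vertices. The greedy algorithm finds $O((n/\ell)\log n)$ vertices that meet all of them. Let $H_0$ be the union of the in-preservers and out-preservers of these vertices. Then $H_0$ has $O((n^2/\ell)\log n)$ edges, and
\begin{equation}\label{eq:hubs}
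 s\text{ reaches }t\text{ in }H_0\setminus F\text{ whenever }F\text{ is thick for }(s,t)\in\PP .
\end{equation}
It remains to handle thin sets.

\subsection{Construction of the Oracle}

Fix a pair $(s,t)$. Say that $U\subseteq V$ \emph{covers} a thin set $F$ if $V_F\subseteq U$, or if $U$ contains both endpoints of every edge of $F$.

\begin{lemma}\label{lem:cover}
For $k\ge1$, some set $U$ of $O(\ell^{\lceil k/2\rceil}\log n)$ vertices covers all thin sets of $(s,t)$. It can be found in expected polynomial time.
\end{lemma}

\begin{proof}
Let $M=C_{k-1}\ell^{\lfloor(k-1)/2\rfloor}$. In a sequence $F_1,\dots,F_{2M}$ of thin sets, call the index $i$ \emph{bad} if $U_i=\bigcup_{j\ne i}V_{F_j}$ does not cover $F_i$. We claim that at most $M$ indices are bad.

For each bad $i$, pick a vertex $v_i\in V_{F_i}\setminus U_i$ and an edge $h_i\in F_i$ with an endpoint outside $U_i$. Delete all the edges $h_i$ from $G$. No corridor $V_{F_j}$ changes, because $h_i$ either belongs to $F_j$ (if $i=j$) or has an endpoint outside $V_{F_j}$. In the new graph, each bad $F_i$ has at most $k-1$ edges. The claim now follows from Lemma~\ref{lem:isolation}.

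Draw $F_1,\dots,F_{2M}$ independently and uniformly from the thin sets not yet covered. By symmetry, the last index is bad with probability at most $1/2$. So the union of the first $2M-1$ corridors covers, in expectation, at least half of the uncovered sets. It covers a third of them with probability at least $1/4$. Resample until this happens, and add the union to $U$.

Enlarging $U$ never uncovers a set, so $O(\log n)$ rounds suffice. Each round adds at most $2M\ell=O(\ell^{\lceil k/2\rceil})$ vertices.
\end{proof}

Add $s$ and $t$ to $U$, and let $H_{st}$ be an out-preserver of $s$ in $G[U]$. Next, form a multigraph $T$ by adding \emph{virtual edges} to $G[U]$. For distinct $x,y\in U$, the virtual edge $(x,y)$ is present if $G$ has an $x$-$y$ path with at least one inner vertex and with all inner vertices outside $U$. Let $T_{st}$ be an out-preserver of $s$ in $T$. Both $H_{st}$ and $T_{st}$ have $O(|U|)$ edges.

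The paths behind virtual edges use no edge of $G[U]$. Hence, for every $F\subseteq E(G[U])$ with $|F|\le k$,
\begin{equation}\label{eq:torso}
 s\text{ reaches }t\text{ in }G\setminus F\iff s\text{ reaches }t\text{ in }T_{st}\setminus F .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Store $H_0$, and store $U$, $H_{st}$ and $T_{st}$ for each pair. Consider a query $(s,t,F)$. If all endpoints of $F$ lie in $U$, answer by searching $T_{st}\setminus F$. This is correct by~\eqref{eq:torso}. Otherwise, answer yes exactly when $s$ reaches $t$ in $(H_0\cup H_{st})\setminus F$.

In the second case a positive answer is correct, because we search a subgraph of $G\setminus F$. Conversely, suppose that $s$ reaches $t$ in $G\setminus F$. If $F$ is thick, a path exists by~\eqref{eq:hubs}. If $F$ is thin, then $V_F\subseteq U$ by Lemma~\ref{lem:cover}, so a path exists in $H_{st}\setminus F$.

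With $x=\lceil k/2\rceil$, we store $O((n^2/\ell+p\ell^x)\log n)$ items of $O(\log n)$ bits each. Taking $\ell=\lceil(n^2/p)^{1/(x+1)}\rceil$ gives the stated size.
\end{proof}

\subsection{Critical Edges on a Family of Paths}

In a subgraph, the virtual edges have to be replaced by paths. We show that few edges on these paths can be indispensable.

\begin{definition}
An edge $e=(u,v)$ of a path $\pi$ is \emph{critical for $\pi$} if there is a set $F_e$ of at most $k$ edges, none of them on $\pi$, such that in $G\setminus F_e$:
\begin{enumerate}
\item[(i)] $e$ lies on no cycle, and
\item[(ii)] every path from a vertex of $\pi$ at or before $u$ to a vertex of $\pi$ at or after $v$ uses $e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:paths}
Given $q$ paths in $G$, the number of edges that are critical for at least one of them is $O(n+(nq)^{2/3})$.
\end{lemma}

\begin{proof}
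Let $m$ be this number. Assign each such edge $e$ to one path $\pi(e)$ for which it is critical, and fix its set $F_e$. We first show that, for any vertices $u$ and $x$:
\begin{enumerate}
\item[(a)] at most $2^k$ assigned edges $e$ leaving $u$ have $x$ after $u$ on $\pi(e)$;
\item[(b)] at most $2^k$ assigned edges $e$ entering $u$ have $x$ before $u$ on $\pi(e)$.
\end{enumerate}
For an edge $e$ as in (a), the vertex $u$ reaches $x$ in $G\setminus F_e$, and by (ii) it does so only through $e$. So $e$ belongs to the in-preserver of $x$, which has out-degrees at most $2^k$. Statement (b) is symmetric.

\medskip
\noindent\emph{Good pairs.}
Consider the paths with at least $m/(2q)$ assigned edges. On each of them, call the first half of the assigned edges, rounded up, \emph{early}. There are at least $m/4$ early edges. By the Cauchy--Schwarz inequality, there are at least $m^2/(16n)$ ordered pairs $(e,e')$ of early edges with a common tail $u$. Call such a pair \emph{good} if $e\ne e'$ and
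\begin{enumerate}
\item[(G1)] the part of $\pi(e)$ starting at $u$ contains no edge of $F_{e'}$, and
\item[(G2)] no vertex after $u$ on $\pi(e')$ is the tail of an edge assigned to $\pi(e)$.
\end{enumerate}
For a fixed $e'$, at most $k2^k$ edges $e$ violate (G1), by (a).

Now fix $e$, and let $e'\ne e$ violate (G2) at a vertex $y$. If $y$ is after $u$ on $\pi(e)$, then $\pi(e')[u,y]$ contains an edge of $F_e$, by (ii). If $y$ is before $u$, let $e^-$ be the last edge before $e$ that is assigned to $\pi(e)$. The paths $\pi(e)[y,u]$ and $\pi(e')[u,y]$ form a closed walk through $e^-$. By (i), the second of them contains an edge of $F_{e^-}$. So (a) leaves at most $2k2^k$ choices for $e'$.

Thus there are at least $m^2/(16n)-O(m)$ good pairs.

\medskip
\noindent\emph{Triples.}
A \emph{triple} $(e,e',g)$ consists of a good pair $(e,e')$ and an edge $g$ that is assigned to $\pi(e')$ and does not precede $e'$. Since $e'$ is early, each good pair lies in at least $m/(4q)$ triples.

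Fix a path $\pi$ and a vertex $w$. We claim that at most $(k+1)2^k$ triples have $\pi(e)=\pi$ and $g$ entering $w$. These triples have distinct edges $g$. Indeed, two of them with the same $g$ would have their edges $e'$ on the same path and with different tails, and the earlier one would violate (G2).

Among these triples, let $(e_1,e_1',g_1)$ be one whose common tail $u_1$ comes first on $\pi$. Let $(e,e',g)$ be any of them, with common tail $u$. By (ii) for $e_1'$, the walk formed by $\pi[u_1,u]$ and $\pi(e')[u,w]$ contains an edge of $F_{e_1'}\cup\{e_1'\}$. The first part contains no such edge, by (G1) and because $e_1\ne e_1'$. So the tail of one of these at most $k+1$ edges precedes $w$ on $\pi(g)$. The claim follows from (b).

\medskip
Counting the triples in both ways gives
\[
 \Big(\frac{m^2}{16n}-O(m)\Big)\frac m{4q}\ \le\ (k+1)2^k\,qn .
\]
Hence $m=O(n)$ or $m^3=O(n^2q^2)$.
\end{proof}

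\subsection{Computing a Sparse Preserver}

\begin{proof}[Proof of Theorem~\ref{thm:preserver}]
Delete edges one at a time, as long as the remaining graph is a $k$-preserver. This takes polynomial time. From now on $G$ denotes the final graph, and all structures are built in it. Every edge $e$ has a \emph{witness}: a pair $(s,t)\in\PP$ and a set $F_e$ of at most $k$ edges such that $s$ reaches $t$ in $G\setminus F_e$, but only through $e$.

Take $\ell=\lceil(n^2/p)^{2/(k+3)}\rceil$. It suffices to show that $G$ has $O((n^2/\ell)\log n)$ edges. By~\eqref{eq:hubs}, every edge with a thick witness lies in $H_0$. We count the edges with a thin witness.

\medskip
\noindent\emph{Case 1: $k$ is odd.}
For a pair $(s,t)$, let $W$ be the union of the corridors of all its thin sets. In a minimal family of such corridors with union $W$, each member has a vertex that lies in no other member. By Lemma~\ref{lem:isolation}, $|W|=O(\ell^{(k+1)/2})$. Every edge with a thin witness for $(s,t)$ belongs to the out-preserver of $s$ in $G[W]$. Over all pairs this gives $O(p\ell^{(k+1)/2})=O(n^2/\ell)$ edges.

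\medskip
\noindent\emph{Case 2: $k$ is even.}
The graphs $H_{st}$ and $T_{st}$ have, over all pairs,
\[
 q=O(p\ell^{k/2}\log n)=O(n^2\ell^{-3/2}\log n)
\]
edges. Fix one path behind each of their virtual edges.

Let $e$ have a thin witness $(s,t,F_e)$, and suppose that $e$ is in neither $H_{st}$ nor $T_{st}$. Then $V_{F_e}\not\subseteq U$, so $F_e\subseteq E(G[U])$ by Lemma~\ref{lem:cover}. By~\eqref{eq:torso}, there is an $s$-$t$ path in $T_{st}\setminus F_e$. Expanding its virtual edges gives an $s$-$t$ walk in $G\setminus F_e$. So $e$ lies on one of the fixed paths $\pi$, and $\pi$ is part of this walk.

Suppose first that $e$ lies on a cycle of $G\setminus F_e$. Its endpoints are then strongly connected in $G\setminus F_e$, and its tail reaches its head only through $e$. So $e$ is one of the $O(n\log n)$ edges given by Theorem~\ref{thm:scc}.

Otherwise (i) holds. In $G\setminus F_e$, no path from $s$ to a vertex of $\pi$ before $e$ can then use $e$, and neither can a path from a vertex of $\pi$ after $e$ to $t$. A violation of (ii) would thus give an $s$-$t$ walk avoiding $F_e$ and $e$. Hence $e$ is critical for $\pi$.

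By Lemma~\ref{lem:paths}, the number of edges with a thin witness is
\[
 O\big(q+n\log n+(nq)^{2/3}\big)=O((n^2/\ell)\log n).\qedhere
\]
\end{proof}

\section{Matching Lower Bounds}

\subsection{Any Constant Number of Failures}

Let $c=\lfloor k/2\rfloor$. The construction has integer parameters $h\ge m\ge1$ and $b\ge1$. Take $A$ from Theorem~\ref{thm:behrend} and view it as a subset of $\ZZ_m$. Since $A\subseteq[0,m/2)$,
\begin{equation}\label{eq:ap}
 a,\ a',\ 2a'-a\in A\quad(\text{in }\ZZ_m)\qquad\Longrightarrow\qquad a=a' .
\end{equation}
Put $A_1=\dots=A_{c-1}=A$ and $A_c=\{1,\dots,h\}$. Let $\mathbf e_1,\dots,\mathbf e_{c-1}$ be the unit vectors of $\ZZ_m^{c-1}$. The graph is built as follows.
\begin{enumerate}
\item For $1\le i\le c$, $x\in\ZZ_m^{c-1}$ and $1\le\beta\le b$, create two directed paths $L(i,x,\beta)$ and $R(i,x,\beta)$. The vertices of each are labelled by the elements of $A_i$ in increasing order.
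\item For $i<c$ and $a\in A$, add an edge from vertex $a$ of $L(i,x,\beta)$ to the first vertex of $L(i+1,x+a\mathbf e_i,\beta)$.
\item For $i<c$ and $a\in A$, add an edge from the last vertex of $R(i+1,x+2a\mathbf e_i,\beta)$ to vertex $a$ of $R(i,x,\beta)$.
\item For all $j\in A_c$, all $\beta,\beta'$, and all $x,y$ with $y-x\in A^{c-1}$, add a \emph{cross edge} from vertex $j$ of $L(c,x,\beta)$ to vertex $j$ of $R(c,y,\beta')$.
\end{enumerate}
There is one pair for each $z\in\ZZ_m^{c-1}$ and each $\beta,\beta'$. Its source is the first vertex of $L(1,z,\beta)$, and its sink is the last vertex of $R(1,z,\beta')$.

The graph is acyclic. It has at most $2c\,b\,m^{c-1}h$ vertices, $b^2m^{c-1}$ pairs, and
\[
 b^2m^{c-1}|A|^{c-1}h\ \ge\ b^2m^{2c-2}h\,/\,2^{O(\sqrt{\log m})}
\]
cross edges.

\begin{lemma}\label{lem:select}
For every cross edge $e$, there are a pair $(s,t)$ and a set $F$ of at most $2c$ non-cross edges such that exactly one $s$-$t$ path avoids $F$, and $e$ is the only cross edge on this path.
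\end{lemma}

\begin{proof}
Consider the pair given by $(z,\beta,\beta')$. Every $s$-$t$ path uses exactly one cross edge. The part before it is determined by the labels at which the path leaves its $c$ paths of type $L$. These labels form a word $(\mathbf a,j)\in A^{c-1}\times A_c$, and this part ends at vertex $j$ of $L(c,z+\mathbf a,\beta)$. The part after the cross edge is determined by the word $(\mathbf a',j')$ of labels at which the path enters its paths of type $R$, listed by increasing $i$. It starts at vertex $j'$ of $R(c,z+2\mathbf a',\beta')$.

A cross edge joins these two vertices exactly when $j=j'$ and $2\mathbf a'-\mathbf a\in A^{c-1}$. By~\eqref{eq:ap}, this means that the two words are equal. So the $s$-$t$ paths correspond bijectively to the words in $A_1\times\dots\times A_c$.

Fix a word $w$. For each $i$, consider the paths $L(i,\cdot,\beta)$ and $R(i,\cdot,\beta')$ used by $w$. Put into $F$ the edge of the former that leaves vertex $w_i$, and the edge of the latter that enters vertex $w_i$, whenever these edges exist. The path of $w$ avoids $F$. Let $w'\ne w$ first differ from $w$ at position $i$. At level $i$ it uses the same two paths as $w$. It meets $F$ on the first of them if $w'_i>w_i$, and on the second if $w'_i<w_i$. So only the path of $w$ survives.

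Finally, let $e$ be the cross edge with data $(j,x,y,\beta,\beta')$. It lies on the path of the word $(y-x,j)$ for the pair $(2x-y,\beta,\beta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:select}, every $k$-preserver contains all cross edges. If we keep an arbitrary subset of the cross edges, the queries in the lemma recover that subset. So a $k$-oracle needs, in the worst case, one bit per cross edge.

It remains to choose the parameters. Let $n_0=\lfloor n/(2c)\rfloor$ and $p_0=\min\{p,n_0^2\}$, so that $B_c(n_0,p_0)=\Omega(B_c(n,p))$.

\medskip
\noindent\emph{Case 1: $p_0<n_0^{1-1/c}$.}
Here $c\ge2$. Take $b=1$, $m=\lfloor p_0^{1/(c-1)}\rfloor$ and $h=\lfloor n_0/p_0\rfloor$. The case assumption gives $h\ge m$, and $b^2m^{2c-2}h=\Omega(n_0p_0)$.

\medskip
\noindent\emph{Case 2: $p_0\ge n_0^{1-1/c}$.}
Let $\mu=(n_0^2/p_0)^{1/(c+1)}\ge1$. Take $m=h=\lfloor\mu\rfloor$ and $b=\lfloor n_0/\mu^c\rfloor$. The case assumption gives $b\ge1$, and $b^2m^{2c-2}h=\Omega(n_0^2/\mu)$.

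\medskip
In both cases there are at most $n$ vertices and at most $p$ pairs, and $b^2m^{2c-2}h=\Omega(B_c(n_0,p_0))$. Adding isolated vertices completes the proof.
\end{proof}

\subsection{Two Failures}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $y=\lfloor n/(10p^3)\rfloor\ge p^3$. Take layers $0,\dots,p$, each a copy of the integer box $[0,2p^2)\times[0,2y)$. For $1\le j\le p$ let $d_j=(j,j^2)$. Join each point $z$ to the points $z+d_j$ of the next layer that lie in the box. Let $Z$ be the set of the $N=p^2y$ integer points of $[0,p^2)\times[0,y)$.

For pair $j$, consider the linear function $\phi_j(\xi,\eta)=2j\xi-\eta$. It satisfies
\[
 \phi_j(d_{j'})=j^2-(j-j')^2 .
\]
List $Z$ as $z_1,\dots,z_N$ in nondecreasing order of $\phi_j$. Add two new directed paths $a_1,\dots,a_N$ and $b_1,\dots,b_N$. For each $i$, add an edge from $a_i$ to the point $z_i$ of layer $0$, and an edge from the point $z_i+pd_j$ of layer $p$ to $b_i$. The pair is $(a_1,b_N)$. In total there are $4(p+1)N+2pN\le n$ vertices, and we pad with isolated ones.

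Let the edges $(a_i,a_{i+1})$ and $(b_{i-1},b_i)$ fail, where they exist. A surviving $a_1$-$b_N$ path crosses the layers from some $z_{i'}$ to some $z_{i''}+pd_j$, with $i'\le i\le i''$. Along it, $\phi_j$ grows by at least $pj^2$. Each of the $p$ steps adds at most $j^2$, with equality only in direction $d_j$. So all steps have direction $d_j$, which forces $i'=i=i''$.

Every $2$-preserver therefore contains the straight path from $z_i$ in direction $d_j$, for all $i$ and $j$. These $pN$ paths are edge-disjoint and have $p$ edges each, for a total of $p^4y\ge np/20$.
\end{proof}

\section{Applications}

\subsection{Pairwise Bounded Flow Preservers}

Extending the single-source notion of~\cite{BCDW}, call a subgraph $H$ a \emph{$(\lambda,k)$-flow preserver} for $\PP$ if the value $\min\{\lambda,\textsc{max-flow}(s,t)\}$ is the same in $H\setminus F$ as in $G\setminus F$, for all $(s,t)\in\PP$ and $|F|\le k$. The construction of~\cite{BCDW}, applied to each source, gives at most $\lambda2^knp$ edges.

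\begin{corollary}
For constants $\lambda\ge1$ and $k\ge2$, the worst-case size of a smallest $(\lambda,k)$-flow preserver lies between $B_{\lfloor k/2\rfloor}/n^{o(1)}$ and $O(B_{(k+\lambda)/2}\log n)$. It is $np/n^{o(1)}$ for $p\le n^{1-1/\lfloor k/2\rfloor}$, and $\Theta(np)$ for $p\le(n/10)^{1/6}$.
\end{corollary}

\begin{proof}
A $(\lambda,k)$-flow preserver is a $k$-preserver, so Theorems~\ref{thm:lower} and~\ref{thm:two} give the lower bounds.

For the upper bound we follow~\cite{LMSZ} and let $H$ be the $(k+\lambda-1)$-preserver of Theorem~\ref{thm:preserver}. If $H$ failed for $(s,t,F)$, then a minimum cut $C$ of $H\setminus F$ would have at most $\lambda-1$ edges and would not separate $s$ from $t$ in $G\setminus F$. The failure set $F\cup C$ then contradicts the choice of $H$.
\end{proof}

\subsection{Vertex Failures}

Theorems~\ref{thm:oracle}--\ref{thm:two} also hold, up to constant factors, when vertices fail instead of edges.

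For the upper bounds, replace each vertex $v$ by an edge $(v^-,v^+)$, each edge $(u,v)$ by $(u^+,v^-)$, and each pair $(s,t)$ by $(s^-,t^+)$. A failure of $v$ becomes a failure of $(v^-,v^+)$.

For the lower bounds, only $O(n)$ edges are ever chosen to fail, namely those on the paths $L$ and $R$, or on the paths $a_1,\dots,a_N$ and $b_1,\dots,b_N$. Subdivide these edges and let the new vertices fail in their place.

\begin{thebibliography}{99}

\bibitem{AB} A.~Abboud and G.~Bodwin. Reachability preservers: New extremal bounds and approximation algorithms. In \emph{SODA}, 2018.

\bibitem{ACPPS} M.~Ahi, K.~Choudhary, S.~Pande, Pushpraj, and L.~Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. arXiv:2512.00153, 2025.

\bibitem{ASW} A.~Anand, T.~Saranurak, and B.~Wang. Strong connectivity oracle for multiple failures via rooted flow-augmentation. arXiv:2611.10191, 2026.

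\bibitem{BCDW} S.~Bansal, K.~Choudhary, H.~Dhanoa, and H.~Wardhan. Fault-tolerant bounded flow preservers. arXiv:2404.16217, 2024.

\bibitem{BCR} S.~Baswana, K.~Choudhary, and L.~Roditty. Fault-tolerant subgraph for single-source reachability: General and optimal. \emph{SIAM J. Comput.}, 47(1):80--95, 2018.

\bibitem{Beh} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.

\bibitem{BHT} G.~Bodwin, G.~Hoppenworth, and O.~Trabelsi. Bridge girth: A unifying notion in network design. In \emph{FOCS}, 2023.

\bibitem{BS} J.~van den Brand and T.~Saranurak. Sensitive distance and reachability oracles for large batch updates. In \emph{FOCS}, 2019.

\bibitem{CCC} D.~Chakraborty, K.~Chatterjee, and K.~Choudhary. Pairwise reachability oracles and preservers under failures. In \emph{ICALP}, 2022.

\bibitem{CC} D.~Chakraborty and K.~Choudhary. New extremal bounds for reachability and strong-connectivity preservers under failures. In \emph{ICALP}, 2020.

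\bibitem{Cha} K.~Chatterjee. Creating robust and fair graph structures for connectivity and clustering. arXiv:2605.20897, 2026.

\bibitem{Hes} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{SODA}, 2003.

\bibitem{HSW} G.~Hoppenworth, T.~Saranurak, and B.~Wang. Near-optimal fault-tolerant strong connectivity preservers. In \emph{FOCS}, 2025. arXiv:2510.02562.

\bibitem{KKPW} E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om. Directed flow-augmentation. In \emph{STOC}, 2022.

\bibitem{LF} W.~Lee and C.~Fan. Optimal-size strong connectivity preservers under two edge failures in subcubic time. arXiv:2611.16313, 2026.

\bibitem{LMSZ} D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi. A brief note on single source fault tolerant reachability. arXiv:1904.08150, 2019.

\bibitem{Par} M.~Parter. Dual failure resilient BFS structure. In \emph{PODC}, 2015.

\bibitem{PW} M.~Pilipczuk and M.~Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory}, 10(3), 2018.

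\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, pages 939--945. North-Holland, 1978.

\end{thebibliography}

\end{document}
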